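\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cF{\mathcal{F}}
\newcommand\nab{\overline{\nabla}}
\newcommand\db{D^b}
\newcommand\git{/\!\!/}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Rhom{\mathbf{R}\!\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}
\newcommand\pair[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
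\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Derived autoequivalences of higher length flops via GIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the universal flop of length $l$ is a GIT quotient of a quasi-symmetric representation of a reductive group if and only if $l\le 4$. In lengths $3$ and $4$ we give the representation explicitly. Its Halpern-Leistner--Sam stringy K\"ahler moduli space is the punctured sphere of Hirano--Wemyss, its windows give the Donovan--Wemyss helix of tilting bundles, and its window shifts are the Donovan--Wemyss twists. In lengths $5$ and $6$, a locus of fibres of type $D_4$ rules out every such presentation. This answers, in all lengths, the questions raised by Varshney after treating length $2$.
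\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The stringy K\"ahler moduli space}

Mirror symmetry attaches to a Calabi--Yau variety a stringy K\"ahler moduli space (SKMS), and predicts that loops in it give derived autoequivalences. For a flopping curve in a threefold, Hirano--Wemyss \cite{HW} built such a space from Bridgeland stability conditions. It is a sphere with both poles and $N$ points of the equator removed, where $N$ is determined by the length $l$ of the curve \cite{KM}.
\[
\begin{array}{c|cccccc}
l&1&2&3&4&5&6\\\hline
N&1&2&4&6&10&12
\end{array}
\]
Write $\cF_l$ for the set of rational numbers with denominator at most $l$. In all six cases $N=|\cF_l/\ZZ|$.

\subsection{Monodromy action}\label{sec:dw}

Donovan--Wemyss \cite{DWskms} computed the monodromy. Over a complete local base they construct a \emph{helix} of indecomposable bundles $\mathcal N_i$, $i\in\ZZ$, where $\mathcal N_0=\cO$ and $\mathcal N_1$ is the bundle of Van den Bergh \cite{VdB}. Each $\mathcal N_{i-1}\oplus\mathcal N_i$ is tilting, and there are exact sequences
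\[
0\to\mathcal N_{i-1}\to\mathcal N_i^{\oplus n_i}\to\mathcal N_{i+1}\to0 .
\]
The poles act by line bundles on the two sides of the flop. The $i$th equatorial puncture acts by the twist associated to the algebra $\End(\mathcal N_{i-1}\oplus\mathcal N_i)/[\mathcal N_i]$, where $[\mathcal N_i]$ is the ideal of maps factoring through sums of copies of $\mathcal N_i$. For $i=0$ and $i=1$ these are the contraction and fibre algebras.

\subsection{Universal flops as GIT quotients}

Halpern-Leistner--Sam \cite{HLS} define a second SKMS, for a GIT quotient of a quasi-symmetric representation. Its fundamental group acts by window shifts. To compare the two definitions one first needs such a presentation of the flop.

We call $(G,W,\theta)$ a \emph{linear model} of a variety $X$ if $G$ is reductive, $W$ is a quasi-symmetric representation, $\theta$ is a character, and the GIT quotient stack $[W^{ss}(\theta)/G]$ is isomorphic to $X$. The natural variety to consider is the universal flop $\cX_l$, from which all smooth threefold flops of length $l$ are locally pulled back \cite{KM,CM,Kar}.

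For $l=1$ this is the Atiyah flop, with its usual toric model. Varshney \cite{Var} found a linear model of $\cX_2$ and showed that it reproduces both the space and the monodromy above. That paper asks whether the same procedure works in every length, and whether it produces the helix when $l\ge3$. The quiver presentations of \cite{Kar} do not answer this directly, since for $l\ge3$ they have non-linear relations.

\subsection{Results and structure}

For $2\le l\le4$, take vector spaces $V_q$ of dimension $q$ and set
\begin{equation}\label{eq:G}
G=\Big\{(g_2,\dots,g_l)\in\prod_{q=2}^lGL(V_q)\;\Big|\;\det g_2=\dots=\det g_l\Big\}.
\end{equation}
Let $\theta$ be the common determinant and let $G$ act on $V_1$ by $\theta$. Put
\begin{equation}\label{eq:W}
W=\Hom(V_l,V_{l-1})\oplus\Hom(V_{l-1},V_l)\oplus
\begin{cases}
\mathfrak{sl}(V_2)^{\oplus2}&l=2,\\
\mathfrak{sl}(V_3)&l=3,\\
\Hom(V_2,\Lambda^2V_4)&l=4.
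\end{cases}
\end{equation}
For $l=2$ this is the GIT problem of \cite{Var}.

\begin{thm}[=\ref{prop:model}, \ref{thm:no}]
The universal flop $\cX_l$ has a linear model if and only if $l\le4$. For $l=3,4$ one is given by \eqref{eq:G} and \eqref{eq:W}.
\end{thm}

The models are built in Section \ref{sec:git}. In Section \ref{sec:windows} we find their windows. For $l\le4$, every $a\in\cF_l$ has the form $n$ or $n\pm\frac1q$ with $n\in\ZZ$ and $2\le q\le l$. We set
\[
\cV_n=\cO(n),\qquad\cV_{n+1/q}=V_q(n),\qquad\cV_{n-1/q}=V_q^*(n).
\]
This is consistent, since $V_2\cong V_2^*(1)$.

\begin{thm}[=\ref{thm:skms}]
For $2\le l\le4$, the SKMS of this GIT problem is $(\CC\setminus\cF_l)/\ZZ$, a sphere with both poles and $N$ equatorial points removed. If $a<b$ are consecutive in $\cF_l$, the window over $(a,b)$ is generated by $\cV_a$ and $\cV_b$.
\end{thm}

Section \ref{sec:auto} describes the monodromy. Let $a^-<a<a^+$ be consecutive in $\cF_l$, and put $A_a=\End(\cV_{a^-}\oplus\cV_a)/[\cV_a]$.

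\begin{thm}[=\ref{thm:twist}, \ref{prop:threefold}]
For $2\le l\le 4$, the window shift around the puncture $a$ is the twist around a spherical functor $\db(A_a)\to\db(\cX_l)$. On any smooth threefold flop of length $l$, the $\cV_a$ restrict to the Donovan--Wemyss helix and the window shifts to the Donovan--Wemyss twists.
\end{thm}

We also show that $\db(A_a)$ is the quotient of the source category supplied by GIT by the kernel of restriction to $\cX_l$ (Proposition \ref{prop:quotient}). This was predicted in \cite{Var} for the contraction algebra in length $2$.

The negative half of the first theorem, proved in Section \ref{sec:no}, rests on a general bound. A \emph{curve contraction} is a small contraction with fibres of dimension at most one, as defined in \S\ref{sec:universal}.

\begin{prop}[=\ref{prop:bound}]
Let $(G,W,\theta)$ be a linear model of a curve contraction $X\to Y$ which is not an isomorphism, and let $T\subset G$ be a maximal torus. Then
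\[
\dim X\ge\rk G+\dim W^T+2.
\]
\end{prop}

Equality holds for all the models above. In lengths $5$ and $6$, the slice of any linear model at a general fibre of type $D_4$ would violate the bound. We make no claim about other kinds of presentation in those lengths, such as Landau--Ginzburg models or representations which are not quasi-symmetric.

\subsection*{Conventions}
We work over $\CC$, with right modules. Reductive groups may be disconnected, and weights and roots refer to a maximal torus $T$ of the identity component. Its character and cocharacter lattices are $M$ and $M^\vee$, and $\mathcal W$ is the Weyl group. We write $V(\chi)$ for the irreducible representation of highest weight $\chi$. A representation $E$ also denotes the bundle on $[W/G]$ whose sections are equivariant maps $W\to E$, and $\cO(1)$ is the bundle $\theta$. For a cocharacter $\lambda$, the fixed and attracting subspaces of $W$ are $W^\lambda$ and $W^{\lambda\ge0}$.

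\section{Preliminaries}

\subsection{Curve contractions and universal flops}\label{sec:universal}

A \emph{curve contraction} is a projective birational morphism $f:X\to Y$ of normal varieties such that $Y$ is affine, no divisor is contracted, the fibres have dimension at most one, and $\mathbf Rf_*\cO=\cO$.

A reduced fibre $f^{-1}(y)$ is a point or a tree of smooth rational curves $C_1,\dots,C_c$. Let $\hat X$ be the base change to the complete local ring at $y$. By \cite[\S3.5]{VdB}, $\hat X$ has a tilting bundle $\cO\oplus\bigoplus_i\mathcal M_i$. Here $\mathcal M_i$ is the unique indecomposable globally generated bundle with $H^1(\mathcal M_i^*)=0$ and degree $\delta_{ij}$ on $C_j$. Hence rank and degrees give an isomorphism
\begin{equation}\label{eq:K0}
K_0(\operatorname{Perf}\hat X)\cong\ZZ^{1+c}.
\end{equation}

For $l=1,\dots,6$, let $\Phi$ be the root system $A_1,D_4,E_6,E_7,E_8,E_8$ respectively, with rank $r$ and Cartan subalgebra $\mathfrak h$. One simple root has coefficient $l$ in the highest root. Let $\Phi_0$ consist of the roots not involving it. The semiuniversal deformation of the Kleinian singularity of type $\Phi$ pulls back to a family $\cY_l$ over $B=\mathfrak h/\mathcal W(\Phi_0)$. The universal flop $\cX_l\to\cY_l$ is the simultaneous partial resolution of this family determined by $\Phi_0$. We use the following standard facts \cite{Slo,KM,Kar}.
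\begin{itemize}
\item[(U1)] The map $\cX_l\to\cY_l$ is a curve contraction of irreducible varieties of dimension $r+2$. The two sides of the flop and $\cY_l$ are flat over $B$. The reduced fibre over the origin is a single curve $C$.
\item[(U2)] For $h\in\mathfrak h$, let $\Phi_h$ be the set of roots vanishing on $h$. The fibre of $\cY_l$ over the image of $h$ has a Kleinian singularity for each irreducible component of $\Phi_h$, of the same type. If $\Phi_h\cap\Phi_0=\emptyset$, the corresponding fibre of $\cX_l$ is its minimal resolution.
\end{itemize}

For $l=3,4$ we also need Karmazyn's quiver presentation \cite[\S1]{Kar}, in dimension vector $(1,l)$. Let $\dim V=l$. Consider tuples consisting of
\[
u\in V,\qquad u^*\in V^*,\qquad\beta,\gamma,\delta\in\End V,\qquad\tau\in\CC,
\]
and monic polynomials $p_\beta,p_\gamma,p_\delta$, each having roots which sum to zero. Their degrees are $(3,3,2)$ for $l=3$ and $(2,4,3)$ for $l=4$. Let $\Rep$ be the affine scheme of tuples satisfying
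\begin{equation}\label{eq:rel}
\begin{gathered}
\delta u=\tau u,\qquad u^*\delta=\tau u^*,\qquad u^*(u)=p_\delta(\tau),\qquad u\otimes u^*=p_\delta(\delta),\\
p_\beta(\beta)=p_\gamma(\gamma)=0,\qquad\beta+\gamma+\delta=\tau/l.
\end{gathered}
\end{equation}
Then $\cX_l$ is the GIT quotient of $\Rep$ by $GL(V)$ for the character $\det V$. A point is semistable exactly when $u$ generates $V$ under $\beta,\gamma,\delta$. In particular $GL(V)$ acts freely on $\Rep^{ss}$.

\subsection{Linear models and their slices}

A representation is \emph{quasi-symmetric} if its weights on each line through the origin of $M_\RR$ sum to zero \cite{SVdB}. Self-dual representations are examples.

In a linear model $(G,W,\theta)$ of $X$, the group acts freely on $W^{ss}$, and $f:X\to Y:=W\git G$ is projective and surjective. A regular function on $X$ is integral over $\CC[W]^G$, so it lies in $\CC[W]^G$ by normality of $W$. Thus $Y=\operatorname{Spec}\Gamma(X,\cO)$ and $f$ has connected fibres. In particular $Y\cong\cY_l$ if $X\cong\cX_l$. We call the image of $0\in W$ the \emph{vertex} of $Y$.

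Let $v\in W$ have closed orbit, with stabiliser $H$ and image $y\in Y$. The \emph{slice} at $v$ is the representation $U=W/\mathfrak gv$ of the reductive group $H$. As virtual representations of $H$,
\begin{equation}\label{eq:slice}
[U]-[\operatorname{Lie}H]=[W]-[\mathfrak g],
\end{equation}
so $U$ is quasi-symmetric. By Luna's theorem \cite{Lu73}, the map $[W/G]\to Y$ is isomorphic, \'etale locally around $y$, to $[U/H]\to U\git H$ around the vertex. We will also use Luna's criterion \cite{Lu75}: a point fixed by a torus $S\subset G$ has closed $G$-orbit if its orbit under the centraliser of $S$ is closed.

\begin{lemma}\label{lem:slice}
Let $(G,W,\theta)$ be a linear model of a curve contraction. Then $(H,U,\theta|_H)$ is a linear model of a curve contraction of the same dimension, whose fibre over the vertex is $f^{-1}(y)$. Moreover $H$ is connected. Taking $v=0$, so is $G$.
\end{lemma}
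\begin{proof}
Sections of $\cO(n)$ commute with flat base change on $Y$, so the semistable loci correspond under Luna's theorem. This gives the first claim near the vertex, and hence everywhere by scaling $U$.

The map $U^{ss}/H^0\to U^{ss}/H$ is an $H/H^0$-torsor. It is trivial over $f^{-1}(y)$, which is simply connected. But the preimage of $f^{-1}(y)$ is the fibre over the vertex of $U\git H^0$, which is connected. So $H=H^0$.
\end{proof}

\section{Quasi-symmetric linear GIT problems}\label{sec:git}

The idea is to read \eqref{eq:rel} as relations among classical invariants. Enlarging the group then removes them.

\begin{prop}\label{prop:model}
For $l=3,4$, the triple $(G,W,\theta)$ of \eqref{eq:G} and \eqref{eq:W} is a linear model of $\cX_l$.
\end{prop}
\begin{proof}
Since $V_2^*\cong V_2(-1)$ and $\Lambda^2V_4^*\cong\Lambda^2V_4(-1)$, the representation $W$ is self-dual. Put $V=V_l$, and let $K=\prod_{q<l}SL(V_q)$ be the kernel of the surjection $G\to GL(V)$. Write a point of $W$ as $(\phi,\phi',\psi)$, following \eqref{eq:W}.

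\emph{Step 1: invariants of $K$.} Using $\det V_{l-1}=\det V$, define
\[
z=\phi'\phi\in\End V,\qquad u=\Lambda^{l-1}\phi\in V,\qquad u^*=\pm\Lambda^{l-1}\phi'\in V^*.
\]
Thus $u$ and $u^*$ are the vectors of signed maximal minors, and $\phi u=0=u^*\phi'$. By the Cauchy--Binet formula we can fix the sign so that $u\otimes u^*$ is the adjugate $\operatorname{adj}(-z)$.

For $l=3$ put $\beta=\psi$. For $l=4$ put
\[
\beta=\Lambda^2\psi\in\Lambda^2(\Lambda^2V)(-1)\cong\mathfrak{sl}(V),
\]
using $\mathfrak{so}_6\cong\mathfrak{sl}_4$. By the first fundamental theorem for special linear groups, the entries of $z,u,u^*,\beta$ generate $\CC[W]^K$.

\emph{Step 2: the relations.} Write $\det(x-z)=x\,c(x)$. Then $\operatorname{adj}(-z)=c(z)$, and this matrix has trace $c(0)$. Set
\[
\tau=-\frac{\tr z}{l-1},\qquad\delta=z+\tau,\qquad p_\delta(x)=c(x-\tau),\qquad\gamma=\frac\tau l-\beta-\delta.
\]
The roots of $p_\delta$ sum to zero, and the first line of \eqref{eq:rel} holds. Since $\tr\delta=\tau$, the map $\gamma$ is traceless. Let $p_\gamma$ be its characteristic polynomial.

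For $l=3$, let $p_\beta$ be the characteristic polynomial of $\beta$. For $l=4$, the image of a general $\psi$ is a non-degenerate plane in the quadratic space $\Lambda^2V$. In a suitable basis of $V$ it is spanned by $e_1\wedge e_2$ and $e_3\wedge e_4$, and then $\beta$ is a multiple of $\operatorname{diag}(1,1,-1,-1)$. So $\beta^2$ is scalar for every $\psi$, and we take $p_\beta=x^2-\frac14\tr\beta^2$.

We have defined a $GL(V)$-equivariant map $W\git K\to\Rep$. By Step 1 it is a closed immersion. Hence $W^{ss}$ is the preimage of $\Rep^{ss}$, and $W^{ss}\git G\to\cX_l$ is a closed immersion.

\emph{Step 3: the semistable locus.} At a semistable point, $u$ generates $V$ under $\beta$ and $z$. As $zu=0$, both $u$ and $\beta$ are non-zero. So $\phi$ is surjective and, for $l=4$, $\psi$ is injective. It follows that $K$ acts freely on $W^{ss}$, and therefore so does $G$.

To find a semistable point, choose $\phi,\phi'$ so that $z$ is diagonal with distinct eigenvalues. Then $z$ has rank $l-1$, so $u\ne0$. The possible values of $\beta$ form an irreducible conjugation-invariant set which spans $\mathfrak{sl}(V)$. A general one therefore has all off-diagonal entries non-zero. Then $z$ and $\beta$ generate $\End V$, and the point is semistable.

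Thus $W^{ss}/G$ has dimension $20-12=8$ for $l=3$, and $36-27=9$ for $l=4$. This is the dimension of the irreducible variety $\cX_l$, so the closed immersion is an isomorphism.
\end{proof}

For $2\le l\le4$ write $X_\pm=W^{ss}(\pm\theta)/G$. Then $X_+=\cX_l$, by \cite[\S3]{Var} when $l=2$, and the vertex is the origin of $\cY_l$. Since $W$ is self-dual, the inverse transpose automorphism of $G$ lifts to $W$ and exchanges the two semistable loci. So $(G,W,-\theta)$ is also a linear model of a curve contraction.

\begin{lemma}\label{lem:codim}
Both unstable loci have codimension at least two. Hence $X_-$ is the flop of $X_+$, and $\Hom(E,E')$ is the same on $X_+$, $X_-$ and $[W/G]$ for any representations $E,E'$.
\end{lemma}
\begin{proof}
An unstable divisor is cut out by a homogeneous semi-invariant of positive degree, which trivialises some $\cO(n)$ on $X_\pm$. As $\cO(\pm1)$ is ample and $X_\pm$ contains a complete curve, $n=0$. But an invariant of positive degree vanishes on the fibre over the vertex, which is non-empty.
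\end{proof}

\section{Windows and the stringy K\"ahler moduli space}\label{sec:windows}

\subsection{The polytope and its facets}

Let $G$ be any connected reductive group and $W$ a quasi-symmetric representation. Following \cite{HLS}, put
\[
\eta_\lambda=\frac12\sum_w|\pair\lambda w|-\frac12\sum_\alpha|\pair\lambda\alpha|,\qquad
\nab=\Big\{\chi\in M_\RR\;\Big|\;|\pair\lambda\chi|\le\frac{\eta_\lambda}2\text{ for all }\lambda\in M^\vee_\RR\Big\},
\]
where $w$ runs over the weights of $W$ with multiplicity, and $\alpha$ over the roots. For a character $\theta$ and $t\in\RR$, let $\cT_t$ be the sum of the bundles $V(\chi)$ over the dominant weights $\chi\in t\theta+\nab$.

\begin{prop}\label{prop:window}
Let $(G,W,\theta)$ be a linear model of $X$, with $G$ connected.
\begin{enumerate}
\item For every $t$, the bundle $\cT_t$ split-generates $\db(X)$.
\item Let $t\le t'$. Let $\chi$ be a dominant weight in the interior of $t\theta+\nab$, and $\chi'$ a dominant weight in $t'\theta+\nab$. Then
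\[
\Rhom_X(V(\chi),V(\chi'))=\Hom_{[W/G]}(V(\chi),V(\chi')).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is proved in \cite{HLS} under a genericity condition on $T$, which fails for our model of length $4$. The method does not need it, as we check in Appendix \ref{app}.

For (2), each Kempf--Ness stratum is open in some $G\cdot W^{\lambda\ge0}$ with $\pair\lambda\theta<0$. As $\nab$ is convex and $\mathcal W$-invariant, all $\lambda$-weights of $V(\chi)^*\otimes V(\chi')$ are strictly less than $\eta_\lambda+(t'-t)\pair\lambda\theta\le\eta_\lambda$. The quantization theorem \cite{Tel}, \cite[Theorem 3.29]{HL} says that a bundle with weights less than $\eta_\lambda$ on every stratum has the same cohomology on $[W/G]$ and on $X$.
\end{proof}

We now show that facets of $\nab$ come from points with stabiliser of rank one. Call $(G,W)$ \emph{positive} if $\eta_\lambda>0$ for all $\lambda\ne0$. Call a point \emph{properly stable} if it has closed orbit and finite stabiliser. Put
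\[
d(G,W)=\dim W-\dim G-\rk G-\dim W^T.
\]
The weights and roots divide $M^\vee_\RR$ into finitely many rational cones, on each of which $\eta$ is linear. So in the positive case $\nab$ is a rational polytope with $0$ in its interior, and the outward normal $\lambda$ of a facet takes the value $\eta_\lambda/2$ on that facet.

Let $L$ be the centraliser of a cocharacter $\lambda$, and let $\eta'$ be the function attached to $(L,W^\lambda)$. Comparing term by term, for any $\mu$ and small $\epsilon>0$ we have
\begin{equation}\label{eq:second}
\eta_{\lambda+\epsilon\mu}+\eta_{\lambda-\epsilon\mu}=2\eta_\lambda+2\epsilon\,\eta'_\mu.
\end{equation}

\begin{lemma}\label{lem:facet}
Let $(G,W)$ be positive.
\begin{enumerate}
\item There is a properly stable point in $W$, and $d(G,W)\ge0$.
\item Let $\lambda$ be the primitive normal of a facet of $\nab$. There is a point with closed orbit whose stabiliser $H$ has maximal torus $\lambda(\Gm)$. If $H$ has $\nu$ roots, and the slice has $n_+$ positive and $n_-$ negative weights, then
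\[
d(G,W)\ge n_++n_--\nu-2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We induct on the rank, the case of rank zero being trivial. Take a facet with primitive outward normal $\lambda$. For $\chi,\chi'$ in this facet, the left side of \eqref{eq:second} is at least
\[
2\pair{\lambda+\epsilon\mu}\chi+2\pair{\lambda-\epsilon\mu}{\chi'}=2\eta_\lambda+2\epsilon\pair\mu{\chi-\chi'}.
\]
Hence $\eta'_\mu>0$ unless $\mu\in\RR\lambda$. That is, $W^\lambda$ is a positive quasi-symmetric representation of $\bar L=L/\lambda(\Gm)$.

By induction $W^\lambda$ has a point $v$ which is properly stable for $\bar L$. Its $G$-orbit is closed by Luna's criterion, and $\lambda(\Gm)$ is a maximal torus of $H=G_v$. In particular $\nu$ is $0$ or $2$. Counting non-zero $\lambda$-weights in \eqref{eq:slice} gives
\[
d(G,W)=d(\bar L,W^\lambda)+n_++n_--\nu-2,
\]
and (2) follows by induction.

We claim that $n_\pm\ge1+\nu/2$. By \eqref{eq:slice}, the number $\eta_\lambda>0$ can be computed from $H$ and the slice $U$. If $\nu=0$, the claim follows from quasi-symmetry. If $\nu=2$, then $H^0$ is $SL_2$ or $PGL_2$ and $n_+=n_-$. Were $n_+\le1$, the non-trivial part of $U$ would be zero, standard or adjoint. In each case $\eta_\lambda\le0$. This proves the claim, and so $d(G,W)\ge0$.

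By the Hilbert--Mumford criterion, all points of $U$ outside $H^0U^{\lambda\ge0}\cup H^0U^{\lambda\le0}$ are properly stable. This union has codimension at least $\min(n_+,n_-)-\nu/2\ge1$. So $U$ has properly stable points, and by Luna's theorem so does $W$.
\end{proof}

\begin{lemma}\label{lem:positive}
If $(G,W,\theta)$ is a linear model with $G$ connected, then $(G,W)$ is positive.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:window}(1), $t\theta+\nab$ meets $M$ for every $t\in\RR$. In particular $\eta\ge0$. If $\lambda$ is integral and $\eta_\lambda=0$, then $t\pair\lambda\theta\in\ZZ$ for all $t$, so $\pair\lambda\theta=0$.

The zero set of $\eta$ is a union of cones of the arrangement of weights and roots. Suppose that it is not $\{0\}$. Take a maximal cone $\sigma$ in it and an integral $\lambda$ in the relative interior of $\sigma$. Let $S\subset T$ be the subtorus corresponding to the span of $\sigma$. Then $\theta|_S$ is trivial, $W^S=W^\lambda$, and the centraliser of $S$ is $L$.

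For $\mu$ outside the span of $\sigma$, maximality gives $\eta_{\lambda\pm\epsilon\mu}>0$. So $(L/S,W^S)$ is positive by \eqref{eq:second}, and has a properly stable point $v$ by Lemma \ref{lem:facet}. The orbit $Gv$ is closed and $S$ is a maximal torus of $G_v$. Hence $\theta|_{G_v}$ has finite order. Some $\cO(n)$ with $n>0$ then has a nowhere vanishing invariant section on $Gv$, which extends to $W$. Thus $v$ is semistable with infinite stabiliser, a contradiction.
\end{proof}

Call $t\in\RR$ \emph{generic} if no hyperplane spanned by a facet of $t\theta+\nab$ meets $M$.

\begin{prop}\label{prop:general}
Let $(G,W,\theta)$ be a linear model of a curve contraction, with $c$ curves over the vertex.
\begin{enumerate}
\item If $\lambda$ is the primitive normal of a facet of $\nab$, then $\pair\lambda\theta\ne0$. The stabiliser in Lemma \ref{lem:facet}(2) is $\lambda(\Gm)$, and the non-zero weights of its slice are $(1,-1)$ or $(1,1,-1,-1)$. Accordingly $\eta_\lambda$ is $1$ or $2$.
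\item All $t$ outside a discrete set are generic. For generic $t$, the bundle $\cT_t$ is tilting on $X$, and restriction to $X$ is an equivalence on the \emph{window} $\langle\cT_t\rangle\subset\db([W/G])$. The bundle has $c+1$ summands $V(\chi)$, and their ranks and degrees form a basis of $\ZZ^{1+c}$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemmas \ref{lem:slice} and \ref{lem:positive}, $G$ is connected and $(G,W)$ is positive.

(1) If $\pair\lambda\theta=0$, the origin of the slice $U$ is semistable with infinite stabiliser, which is impossible. So the connected rank one group $H$ has a non-trivial character, and is $\Gm$. As $\nab=-\nab$, we may assume $\pair\lambda\theta>0$.

A vector in $U$ is semistable exactly when its part of positive weight is non-zero. Freeness forces every positive weight to be $1$. The fibre over the vertex is then $\mathbb P^{n_+-1}$, so $n_+$ is $1$ or $2$. The negative weights sum to $-n_+$. The weights $(1,1,-2)$ give a divisorial contraction, which leaves the two stated cases.

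(2) Discreteness follows from (1), and the statements on tilting and restriction from Proposition \ref{prop:window}. The algebra $\End(\cT_t)$ is graded by polynomial degree on $W$, and its degree zero part is $\prod_\chi\CC$. Its completion at the vertex is therefore semiperfect, with semisimple quotient $\prod_\chi\CC$. So the classes of the $V(\chi)$ form a basis of $K_0(\operatorname{Perf}\hat X)$, and we apply \eqref{eq:K0}.
\end{proof}

\subsection{The SKMS of the universal flop}

We return to \eqref{eq:G} and \eqref{eq:W}, with $2\le l\le4$. Here $M^{\mathcal W}=\ZZ\theta$. By definition \cite{HLS}, the SKMS is obtained from $\CC$ by removing the non-generic $t\in\RR$ and dividing by $\ZZ$.

Proposition \ref{prop:general}(2) shows that the ample bundle $\cO(1)$ has degree one on $C$. So if $a=p/q$ in lowest terms, then $\cV_a$ has rank $q$ and degree $p$.

A cocharacter $\lambda$ consists of vectors $\lambda^{(q)}\in\ZZ^q$ for $2\le q\le l$, all with the same sum $k=\pair\lambda\theta$. Let $\lambda_k$ be the dominant cocharacter with sum $k$ in which the entries of each $\lambda^{(q)}$ differ by at most one. For $l=4$ we have
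\begin{align*}
\lambda_1&=(1,0\,|\,1,0,0\,|\,1,0,0,0),&\lambda_2&=(1,1\,|\,1,1,0\,|\,1,1,0,0),\\
\lambda_3&=(2,1\,|\,1,1,1\,|\,1,1,1,0),&\lambda_4&=(2,2\,|\,2,1,1\,|\,1,1,1,1).
\end{align*}

\begin{prop}\label{prop:polytope}
Let $\Xi$ be the set of Weyl conjugates of $\pm\lambda_1,\dots,\pm\lambda_l$. Then
\[
\nab=\{\chi\mid\pair\lambda\chi\le1\text{ for all }\lambda\in\Xi\},
\]
and $\Xi$ is exactly the set of primitive normals of facets.
\end{prop}
\begin{proof}
Consider the quadratic form
\[
Q(\lambda)=\frac12\sum_w\pair\lambda w^2-\frac12\sum_\alpha\pair\lambda\alpha^2.
\]
By \eqref{eq:slice} and Proposition \ref{prop:general}(1), a primitive facet normal has $k\ne0$ and $Q\le2$.

Put $\sigma_q=|\lambda^{(q)}|^2-k^2/q$ and $\sigma_1=0$. The first two summands of \eqref{eq:W} together contribute $l\sigma_{l-1}+(l-1)\sigma_l+k^2/(l(l-1))$ to $Q$. A copy of $\mathfrak{sl}(V_q)$ contributes $q\sigma_q$, and $\Hom(V_2,\Lambda^2V_4)$ contributes $3\sigma_2+2\sigma_4$. The roots contribute $-\sum_qq\sigma_q$. Therefore
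\[
Q=\begin{cases}
3\sigma_2+k^2/2&l=2,\\
\sigma_2+2\sigma_3+k^2/6&l=3,\\
\sigma_2+\sigma_3+\sigma_4+k^2/12&l=4.
\end{cases}
\]
If $|k|>l$, the last term alone exceeds $2$. For fixed $k$, the form is minimised exactly at the conjugates of $\lambda_k$. There $\sigma_q=j(q-j)/q$, where $j$ is the remainder of $k$ modulo $q$. For $k=1,\dots,l$ the minima are
\begin{align*}
l=2:\quad&\tfrac32+\tfrac12,\quad0+2;\\
l=3:\quad&\tfrac12+\tfrac43+\tfrac16,\quad0+\tfrac43+\tfrac23,\quad\tfrac12+0+\tfrac32;\\
l=4:\quad&\tfrac12+\tfrac23+\tfrac34+\tfrac1{12},\quad0+\tfrac23+1+\tfrac13,\quad\tfrac12+0+\tfrac34+\tfrac34,\quad0+\tfrac23+0+\tfrac43.
\end{align*}
All of these equal $2$. So every primitive facet normal lies in $\Xi$, and every element of $\Xi$ is primitive.

For $1\le k\le l$, all weights and roots pair with $\lambda_k$ to give $0$ or $\pm1$. Thus $\eta_{\lambda_k}=Q(\lambda_k)=2$, which gives the formula for $\nab$. Finally, $\Xi$ lies on the ellipsoid $Q=2$. So each of its elements is a vertex of its convex hull, and defines a facet of the polar polytope $\nab$.
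\end{proof}

\begin{thm}\label{thm:skms}
The SKMS is $(\CC\setminus\cF_l)/\ZZ$. If $a<b$ are consecutive in $\cF_l$ and $t\in(a,b)$, then $\cT_t=\cV_a\oplus\cV_b$. This bundle is tilting on both $X_+$ and $X_-$.
\end{thm}
\begin{proof}
As $\lambda_k$ is primitive, the hyperplane $\pair{\lambda_k}{\chi}=kt\pm1$ meets $M$ exactly when $kt\in\ZZ$. So the set of non-generic $t$ is $\cF_l$.

The $\lambda_k$-weights of $\cV_a$ take at most two consecutive values and have mean $ka$. So they all differ from $ka$ by less than one, and the weights of $\cV_a$ lie in the interior of $a\theta+\nab$. Hence $\cV_a$ is a summand of $\cT_t$ for $t$ near $a$, and likewise for $b$. The bundle $\cT_t$ is constant on $(a,b)$. By Proposition \ref{prop:general}(2), it has exactly two summands and is tilting on both sides.
\end{proof}

The exponential map identifies this space with $\CC^*$ minus the roots of unity of order at most $l$. There are $4$ of these for $l=3$ and $6$ for $l=4$, in agreement with \cite{HW}. One period of the sequence $(\cV_a)$ is
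\[
\cO,\;V_3,\;V_2,\;V_3^*(1)\qquad\text{or}\qquad\cO,\;V_4,\;V_3,\;V_2,\;V_3^*(1),\;V_4^*(1).
\]

\begin{remark}
The Dynkin type of the flop is visible in the polytope when $l=4$. The six simple coroots of $G$ and the antidominant conjugate of $\lambda_1$ form a basis of $M^\vee$, whose Gram matrix for $Q$ is the Cartan matrix of $E_7$. The facet normals are then exactly the roots in $\Phi\setminus\Phi_0$.
\end{remark}

\section{Autoequivalences}\label{sec:auto}

Keep $2\le l\le4$. Each component $I$ of $\RR\setminus\cF_l$ gives an equivalence $\psi_I:\db(X_+)\to\db(X_-)$ through its window. The monodromy action of \cite{HLS} assigns $\db(X_\pm)$ to the two half-planes, $\psi_I$ to a path crossing $I$, and $-\otimes\cO(1)$ to translation by $1$. So the poles act by line bundles, and it remains to describe the equatorial punctures.

Fix consecutive elements $a^-<a<a^+$ of $\cF_l$. Put
\[
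\cT=\cV_{a^-}\oplus\cV_a,\qquad\cT'=\cV_a\oplus\cV_{a^+},\qquad\Lambda=\End\cT,\qquad\Lambda'=\End\cT'.
\]
A loop around $a$ acts on $\db(X_+)$ by the window shift
\[
\omega_a=\psi_{(a^-,a)}^{-1}\circ\psi_{(a,a^+)}.
\]

\subsection{Exchange sequences}

Wall crossings of windows are related to mutation in general by \cite{HH}. We need the following precise form.

\begin{lemma}\label{lem:exchange}
Let $n=(\rk\cV_{a^-}+\rk\cV_{a^+})/\rk\cV_a$. There are exact sequences, with homogeneous maps,
\begin{align}
0\to\cV_{a^-}\to\cV_a^{\oplus n}\to\cV_{a^+}\to0&\qquad\text{on }X_+,\label{eq:ex+}\\
0\to\cV_{a^+}\to\cV_a^{\oplus n}\to\cV_{a^-}\to0&\qquad\text{on }X_-.\label{eq:ex-}
\end{align}
\end{lemma}
\begin{proof}
By symmetry it suffices to work on $X_+$. By Proposition \ref{prop:window}(2), $\Rhom(\cT,\cV_{a^+})$ is a graded $\Lambda$-module. It is perfect as $X_+$ is smooth. Its projective dimension is at most one, because $\Ext^{\ge2}(\cV_{a^+},\cT)=0$ for a curve contraction. A minimal graded resolution gives
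\[
0\to\cT^1\xrightarrow{\;d\;}\cT^0\to\cV_{a^+}\to0,
\]
where the $\cT^i$ are sums of copies of $\cV_{a^-}$ and $\cV_a$, and $d$ vanishes at $0\in W$. Comparing slopes shows that $\cT^1\ne0$.

Since $\Ext^1(\cV_{a^+},\cV_a)=0$, every map $\cT^1\to\cV_a$ factors through $d$, and so vanishes at $0$. Hence $\cT^1=\cV_{a^-}^{\oplus m}$. Since $\Ext^1(\cV_{a^+},\cV_{a^+})=0$, every map $\cT^1\to\cT^0$ has the form $hd+dh'$, and so vanishes at $0$. Hence $\cT^0$ is a sum of copies of $\cV_a$. The summands of $\cT$ and of $\cT'$ each give a basis of $\ZZ^2$, which forces $m=1$. Ranks now determine $n$.
\end{proof}

\subsection{The twists}

The argument below is the one used for flop-flop functors in \cite{DW16}; see also \cite{DW19}. The description of such twists through restriction of scalars is due to Godinho \cite{God}.

\begin{thm}\label{thm:twist}
Let $J=[\cV_a]\subset\Lambda$, so that $A_a=\Lambda/J$. The functor
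\[
F:\db(A_a)\to\db(\Lambda)\xrightarrow{\;-\otimes^{\mathbf L}_\Lambda\cT\;}\db(X_+)
\]
is spherical, and its twist is $\omega_a$. Explicitly, $\omega_a$ corresponds to $\Rhom_\Lambda(J,-)$, and with $\mathcal E_a=F(A_a)$ there is a functorial triangle
\[
\Rhom(\mathcal E_a,-)\otimes^{\mathbf L}_{A_a}\mathcal E_a\to\operatorname{Id}\to\omega_a.
\]
\end{thm}
\begin{proof}
Proposition \ref{prop:window}(2) gives $\Ext^{>0}_{X_-}(\cT',\cT)=0=\Ext^{>0}_{X_+}(\cT,\cT')$. So $\omega_a^{-1}$ acts on $\db(\Lambda)$ by tensoring with
\[
\Hom(\cT',\cT)\otimes^{\mathbf L}_{\Lambda'}\Hom(\cT,\cT').
\]
Composition maps this complex of bimodules to $\Lambda$. We claim that it is a quasi-isomorphism onto $J$.

The summand $\Hom(\cT',\cV_a)$ of the first factor is projective, and contributes $\Hom(\cT,\cV_a)\subset J$. The summand $\Hom(\cT',\cV_{a^-})$ has a projective resolution given by \eqref{eq:ex-}. It therefore contributes the complex
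\[
\Hom(\cT,\cV_{a^+})\to\Hom(\cT,\cV_a^{\oplus n}).
\]
By left exactness this map is injective, and its cokernel is the image of $\Hom(\cT,\cV_a^{\oplus n})$ in $\Hom(\cT,\cV_{a^-})$. As $\Ext^1(\cV_a,\cV_{a^+})=0$, this image consists of all maps factoring through sums of copies of $\cV_a$. This proves the claim.

Thus $\omega_a^{-1}$ is $-\otimes^{\mathbf L}_\Lambda J$, and $\omega_a$ is its right adjoint $\Rhom_\Lambda(J,-)$. The sequence $0\to J\to\Lambda\to A_a\to0$ identifies this with the twist around $F$.

It remains to consider the cotwist. Write $P_b=\Hom(\cT,\cV_b)$. Applying $\Hom(\cT,-)$ to \eqref{eq:ex+} and \eqref{eq:ex-} and splicing gives a projective resolution
\[
0\to P_{a^-}\to P_a^{\oplus n}\to P_a^{\oplus n}\to P_{a^-}\to A_a\to0.
\]
Applying $\Hom(-,\cT)$ gives one of the same shape for $A_a$ as a left module. Hence $\Tor^\Lambda_i(A_a,A_a)$ vanishes for $i\ne0,3$, and $\Tor_3$ is free of rank one on each side. As $A_a$ is connected graded, an element of lowest degree generates $\Tor_3$ on both sides, so it is an invertible bimodule.

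Let $F^L$ be the left adjoint of $F$. We have shown that the cone of $F^LF\to\operatorname{Id}$ is an equivalence, and so its adjoint, the cotwist, is one too. A functor whose twist and cotwist are equivalences is spherical \cite{AL}.
\end{proof}

\begin{prop}\label{prop:threefold}
Let $Z_+\to\operatorname{Spec}\mathcal R$ be a flopping contraction of a single curve of length $2\le l\le4$ in a smooth threefold, with $\mathcal R$ complete local. The bundles $\cV_a$, in increasing order of $a$, restrict to the Donovan--Wemyss helix on $Z_+$. The window shifts restrict to their twists.
\end{prop}
\begin{proof}
The threefold and its flop are pulled back from $X_\pm$ along a formal arc in $B$, followed by completion at the origin \cite{KM,Kar}. By flatness over $B$, this base change is Tor-independent. So the windows restrict to tilting bundles on both sides, with endomorphism algebras obtained by base change. In particular the $\cV_a$ stay indecomposable. The sequences \eqref{eq:ex+} and \eqref{eq:ex-} stay exact.

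The bundle $\cV_{1/l}=V_l$ is globally generated, by the stability condition. It has degree one and $H^1(V_l^*)=0$, so it restricts to Van den Bergh's bundle $\mathcal N_1$.

By tilting and indecomposability, the two maps in \eqref{eq:ex+} are minimal left and right $\operatorname{add}(\cV_a)$-approximations. The same holds for the sequences in \S\ref{sec:dw}. Minimal approximations are unique, so induction in both directions identifies the two helices.

The computation of $\omega_a$ in Theorem \ref{thm:twist} now applies unchanged on the threefold. It gives $\Rhom(J,-)$ for the ideal $J=[\mathcal N_i]$, which is the Donovan--Wemyss twist.
\end{proof}

\subsection{Recovering the algebras from the wall}

GIT supplies its own source category for $\omega_a$; see \cite{HLS,schobers} and \cite[\S5.1]{Var}. Let $\mathscr E_a\subset\db([W/G])$ be split-generated by $\cT_a$, the bundle given by the closed polytope $a\theta+\nab$. Let $\mathscr K_a\subset\mathscr E_a$ consist of the objects which vanish on $X_-$. Let $\mathscr N_a\subset\mathscr K_a$ consist of those which also vanish on $X_+$.

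\begin{prop}\label{prop:quotient}
There is an equivalence $\mathscr K_a/\mathscr N_a\simeq\db(A_a)$, under which restriction to $X_+$ becomes $F$.
\end{prop}
\begin{proof}
The algebra $\Gamma=\End\cT_a$ has finite global dimension \cite[\S1.6]{SVdB}, so $\mathscr E_a\simeq\db(\Gamma)$. Let $e_-,e,e_+\in\Gamma$ be the idempotents of $\cV_{a^-},\cV_a,\cV_{a^+}$. By Proposition \ref{prop:window}(2), restriction to $X_+$ corresponds to $K\mapsto K(e_-+e)$, and restriction to $X_-$ to $K\mapsto K(e+e_+)$. So $\mathscr K_a$ consists of the complexes whose cohomology is killed by $e$ and $e_+$. For $\mathscr N_a$ it is also killed by $e_-$.

Consider the $(A_a,\Gamma)$-bimodule $E=e_-\Gamma/e_-\Gamma e\Gamma$. Applying $\Hom(\cT_a,-)$ to \eqref{eq:ex-} gives a resolution
\[
0\to e_+\Gamma\to(e\Gamma)^{\oplus n}\to e_-\Gamma\to E\to0.
\]
Exactness of \eqref{eq:ex-} shows that $E\in\mathscr K_a$. The resolution also shows that the functor $\Psi=\Rhom_\Gamma(E,-):\mathscr K_a\to\db(A_a)$ satisfies $H^i(\Psi K)=H^i(K)e_-$. So $\Psi$ is $t$-exact with kernel $\mathscr N_a$, and $\Psi E=A_a$.

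On bounded above complexes, $\Psi$ has a left adjoint $\Psi^L=-\otimes^{\mathbf L}_{A_a}E$, whose unit is an isomorphism. The cone of the counit is therefore killed by $\Psi$. For $P\in\db(A_a)$, all but finitely many cohomology modules of $\Psi^LP$ lie in $\mathscr N_a$. Hence the truncation $\tau_{\ge-m}\Psi^LP$ is independent of $m\gg0$ in $\mathscr K_a/\mathscr N_a$. This defines a functor $\db(A_a)\to\mathscr K_a/\mathscr N_a$, which is inverse to $\Psi$ by the unit and counit. Finally $E(e_-+e)=A_a$, so this functor followed by restriction to $X_+$ is $F$.
\end{proof}

\section{Lengths 5 and 6}\label{sec:no}

\subsection{A bound on the rank}

For self-dual $W$, the next inequality can also be obtained from a dimension count on the null cone, as in \cite[\S4]{Rei} and \cite[\S7.2]{BDIKP}. That count uses that a cocharacter has equally many positive and negative weights, which can fail for a quasi-symmetric representation.

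\begin{prop}\label{prop:bound}
If $(G,W,\theta)$ is a linear model of a curve contraction $X\to Y$ which is not an isomorphism, then $\dim X\ge\rk G+\dim W^T+2$.
\end{prop}
\begin{proof}
By scaling and semicontinuity, there is a curve over the vertex. So for generic $t$, Proposition \ref{prop:general}(2) gives two distinct weights $\chi,\chi'$ in the interior of $t\theta+\nab$. The primitive facet normals span $M^\vee_\RR$, so one of them satisfies
\[
1\le|\pair\lambda{\chi-\chi'}|<\eta_\lambda.
\]
By Proposition \ref{prop:general}(1), this facet has $n_+=n_-=2$ and $\nu=0$. Lemma \ref{lem:facet}(2) then gives $d(G,W)\ge2$.
\end{proof}

\subsection{Fibres of type $D_4$}

We say that a fibre has \emph{type $D_4$} if it has four components, one of which meets the other three at three distinct points.

\begin{prop}\label{prop:D4}
Let $X\to Y$ be a curve contraction. Suppose that the closure of the set of points with fibre of type $D_4$ is non-empty and has codimension at most $6$ in $Y$. Then $X$ has no linear model.
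\end{prop}
\begin{proof}
Suppose that $(G,W,\theta)$ is one. The conjugacy class of the stabiliser of the closed orbit stratifies $Y$ into finitely many locally closed sets. At a point with slice $(H,U)$, the stratum has dimension $\dim U^H$ \cite{Lu73}. So we can choose a point with fibre of type $D_4$ such that
\[
\dim U^H\ge\dim X-6.
\]
By Lemma \ref{lem:slice}, $H$ is connected and $(H,U,\theta|_H)$ is a linear model of a curve contraction, with a fibre of type $D_4$ over the vertex.

Take determinants in Proposition \ref{prop:general}(2). This shows that degrees on the four curves map the character group of $H$ onto $\ZZ^4$. So the centre of $H$ has dimension at least $4$.

Suppose that $H$ is a torus. A maximal torus of $GL(U)$ containing its image acts on $U^{ss}/H$ with finitely many orbits. It preserves each component of the fibre over the vertex. So it fixes three points of the central curve, and therefore all points of that curve. This contradicts the finiteness of the number of orbits.

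Hence $H$ is not a torus, and $\rk H\ge5$. Proposition \ref{prop:bound}, applied to the slice, now gives
\[
\dim X\ge5+(\dim X-6)+2,
\]
which is absurd.
\end{proof}

\begin{thm}\label{thm:no}
Neither $\cX_5$ nor $\cX_6$ has a linear model.
\end{thm}
\begin{proof}
Number the simple roots of $E_8$ as in Bourbaki. Thus $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_8$ form a chain, and $\alpha_2$ is joined to $\alpha_4$. The marked root is $\alpha_5$ for $l=5$ and $\alpha_4$ for $l=6$. In the basis $\alpha_1,\dots,\alpha_8$, put
\begin{align*}
\beta_0&=(0,0,0,1,1,0,0,0),&\beta_1&=(0,1,1,1,1,1,0,0),\\
\beta_2&=(1,1,1,1,1,1,1,0),&\beta_3&=(1,1,2,2,1,1,1,1).
\end{align*}
The Cartan matrix shows that all four have square $2$, and that $(\beta_0,\beta_i)=-1$ and $(\beta_i,\beta_j)=0$ for distinct $i,j\ge1$. So they are the simple roots of a subsystem of type $D_4$.

Let $h$ be a general point of the four-dimensional subspace of $\mathfrak h$ on which they vanish. Then $\Phi_h$ is a simply laced root system of rank four containing $D_4$, and so equals it. Every $\beta_i$ has positive coefficients at both $\alpha_4$ and $\alpha_5$. Hence $\Phi_h\cap\Phi_0=\emptyset$ for both values of $l$.

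By (U2), over the image of each such $h$ there is a point of $\cY_l$ whose fibre has type $D_4$. As $\mathfrak h\to B$ is finite, the closure of the set of these points has dimension at least $4$. Since $\dim\cY_l=10$, Proposition \ref{prop:D4} applies.
\end{proof}

\begin{remark}
This explains why the behaviour changes at length $5$. The highest root of $D_4$ has height $5$. So a subsystem of type $D_4$ disjoint from $\Phi_0$ contains a root whose marked coefficient is at least $5$, and this is possible only when $l\ge5$.
\end{remark}

\appendix

\section{Generation by windows}\label{app}

We prove Proposition \ref{prop:window}(1). The method and the complexes are those of \cite{SVdB,HLS}, with the induction run on the distance to a zonotope.

For each line $\ell\subset M_\RR$ containing non-zero weights of $W$, let $s_\ell$ be the sum of the weights on one half of $\ell$. By quasi-symmetry, those on the other half sum to $-s_\ell$. The zonotope
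\[
\Sigma=\sum_\ell[-s_\ell/2,\,s_\ell/2]
\]
is $\mathcal W$-invariant, with support function $\frac14\sum_w|\pair\lambda w|$. Let $\rho$ be half the sum of the positive roots. Identify $M_\RR$ with its dual using a $\mathcal W$-invariant inner product.

The bundles $V(\chi)$, for all dominant $\chi$, split-generate $\db(X)$. We show that $V(\chi)$ is generated by $\cT_t$, by induction on the distance from $p=\chi+\rho-t\theta$ to $\Sigma$. The induction is valid because only finitely many weights lie within a given distance.

If $p\in\Sigma$, then $\pair\lambda{\chi-t\theta}\le\eta_\lambda/2$ for dominant $\lambda$. As $\chi$ is dominant, the same holds for all $\lambda$. So $V(\chi)$ is a summand of $\cT_t$.

Otherwise, let $x\in\Sigma$ be the point nearest to $p$ and put $\lambda=p-x$. Then $x$ maximises $\lambda$ on $\Sigma$. The vector $\lambda$ is dominant. Indeed, if $\pair\lambda\alpha<0$ for a positive root $\alpha$, then comparing $x$ with its reflection gives $\pair x\alpha\le0$. This gives $\pair p\alpha<0$, which is false.

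Choose a non-zero dominant cocharacter $\lambda'$ having the same sign as $\lambda$ on each weight of $W$. If $\pair{\lambda'}\theta\le0$, then $W'=W^{\lambda\ge0}$ contains no semistable point. For strict inequality this is the Hilbert--Mumford criterion. In the case of equality, the limit of a semistable point would be semistable with infinite stabiliser. If $\pair{\lambda'}\theta>0$, take $W'=W^{\lambda\le0}$ instead, which is likewise unstable.

Let $B'$ be the positive or negative Borel subgroup respectively, so that $B'$ preserves $W'$. For $\mu\in\rho+M$, let $\mathcal L(\mu)$ be the line bundle on $G/B'$ whose fibre has weight $\mu$ plus half the sum of the roots of $B'$. By Borel--Weil--Bott, its cohomology is zero or a shift of $V(\mu^+-\rho)$, where $\mu^+$ is the dominant conjugate of $\mu$.

The bundle $\mathcal Q$ on $G/B'\times W$ with fibre $W/W'$ has a tautological section, which vanishes nowhere over $W^{ss}$. So its Koszul complexes are exact there. Take $\Lambda^\bullet\mathcal Q$ in the first case and $\Lambda^\bullet\mathcal Q^*$ in the second. Tensor with $\mathcal L(\chi+\rho)$, filter the terms by line bundles, and push forward to $X$. We find that $V(\chi)$ is generated by bundles of the form
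\[
V\big((\chi+\rho+\xi)^+-\rho\big).
\]
Here $\xi$ is the sum of a non-empty sub-multiset of the weights on which $\lambda$ is negative, or minus such a sum of weights on which $\lambda$ is positive.

Choose signs so that $\pair\lambda{s_\ell}\ge0$. Then $\pair\lambda\xi<0$, and $\xi$ is a sum of elements of $[-s_\ell,0]$ over the lines with $\pair\lambda{s_\ell}>0$. Since $x$ maximises $\lambda$, its component on each of these lines is $s_\ell/2$. Hence $x+\xi\in\Sigma$.

The point $x+\xi$ lies at distance $|\lambda|$ from $p+\xi$. It is not the nearest point of $\Sigma$, as it does not maximise $\lambda$. So $p+\xi$, and hence each of its Weyl conjugates, is strictly closer to $\Sigma$ than $p$ is. This completes the induction.\qed

\end{document}
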